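\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Spl}{\textit{SplPre}}
\newcommand{\PF}{\ensuremath{\mathcal{PF}}}
\newcommand{\PFH}{\ensuremath{\mathcal{PF}_{\mathrm H}}}
\newcommand{\B}{\ensuremath{\mathcal B}}
\newcommand{\C}{\ensuremath{\mathcal C}}
\newcommand{\id}{\mathbf 1}
\newcommand{\un}{{!}}
\newcommand{\cu}{\mbox{\raisebox{.3ex}{\textexclamdown}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Hh}{\mathrm H}
\newcommand{\ot}{\otimes}
\newcommand{\prop}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Split Preorders by Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Do\v sen and Petri\'c presented the category \Spl\ of split
preorders between finite ordinals by generators and equations, in two
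ways. This paper gives a short and self-contained proof of their
theorem. A commutative Frobenius algebra lets one write every arrow as
a formula made with conjunction, equality and the existential
quantifier. In this notation the remaining axioms say that an
inequality may be repeated, that two opposite inequalities make an
equality, and that a variable with at most two lower and two upper
bounds can be eliminated. One induction eliminates all quantifiers,
and what is left is a preorder. The same argument covers both
presentations. It also shows that the separability of the Frobenius
algebra need not be assumed.
\end{abstract}

\section{Introduction}

A \emph{split preorder} from $n$ to $m$ is a reflexive and transitive
relation on a set of $n$ source points and $m$ further target points.
It may be read as a system of inequalities between $n+m$ variables. To
compose two such systems one puts them together and eliminates the
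variables in the middle. In the following example, the elimination of
$z$ from $x,x'\leq z\leq y,y'$ leaves four inequalities:
\begin{center}
\begin{picture}(140,62)(0,-6)
\put(0,45){\circle*{2}}\put(30,45){\circle*{2}}\put(15,25){\circle*{2}}
\put(0,5){\circle*{2}}\put(30,5){\circle*{2}}
\put(1,43.7){\vector(3,-4){13}}\put(29,43.7){\vector(-3,-4){13}}
\put(14,23.7){\vector(-3,-4){13}}\put(16,23.7){\vector(3,-4){13}}
\put(-3,49){$x$}\put(27,49){$x'$}\put(21,23){$z$}
\put(-3,-5){$y$}\put(27,-5){$y'$}
\put(66,23){$=$}
\put(110,45){\circle*{2}}\put(140,45){\circle*{2}}
\put(110,5){\circle*{2}}\put(140,5){\circle*{2}}
\put(110,43){\vector(0,-1){36}}\put(140,43){\vector(0,-1){36}}
\put(111,43.7){\vector(3,-4){28}}\put(139,43.7){\vector(-3,-4){28}}
\put(107,49){$x$}\put(137,49){$x'$}\put(107,-5){$y$}\put(137,-5){$y'$}
\end{picture}
\end{center}

The main result of Do\v sen and Petri\'c's paper \cite{DP13} (the
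Theorem of its Section~8) says that the category \Spl\ of split
preorders is isomorphic to two syntactically defined categories. The
first, \PF, is the category of the free preordering Frobenius monad.
The second, \PFH, has other generators and serves there as a bridge.
The proof fills Sections 5--8 of \cite{DP13}. It derives the axioms of
\PFH\ in \PF\ through pictures, establishes a series of equations that
move indexed arrows past one another, and then reduces composites to
normal form in four stages. We know of no other proof.

Here the reading by inequalities is carried out inside the syntactical
category. The order and the position of the factors in a composite
then play no role, because conjunction is commutative. Instances of an
equation in which some points coincide need no separate derivation,
because they are obtained by substitution. What remains is one short
induction (Section~5). No bridge is needed to reach \PF, and \PFH\ is
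just a second application of the same proposition.

The ingredients have earlier sources. Our normal form is the eta
normal form of \cite{DP13} in another notation. Our Elimination Lemma
and Closure Lemma correspond to the equations $(\eta\;k\cdot l)$ and
$(\eta\;\mathit{Tr})$ of that paper, where the first of these is also
obtained by decreasing $k$ and $l$. The two-valued representation in
Section~2 is from \cite{DP03}. The reading of Frobenius algebras
through conjunction, equality and the existential quantifier goes back
to Carboni and Walters \cite{CW87}, and is developed in \cite{BSS18};
related descriptions by cospans are in \cite{RSW05} and \cite{FS19}.
Fourier--Motzkin elimination, of which ours is the simplest case, is
used in \cite{BDS21} to prove completeness for a calculus of
polyhedra. Our contribution is to combine these ideas into a short
proof for \Spl. We take only definitions from these papers, and prove
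everything we need.

The companion presentations in \cite{DP13}, of split equivalences and
of binary relations, are not our subject. Other treatments of them may
be found in \cite{CF17} and \cite{M11} respectively.

Sections 2 and 3 define the three categories. Section~4 introduces
formulae, Section~5 eliminates quantifiers, Section~6 checks that this
applies to \PF\ and \PFH, and Section~7 concludes. The reader is
expected to know the elementary theory of symmetric monoidal
categories (see \cite{ML98}), and the notion of a dual object.

\section{The category \Spl}

The objects of \Spl\ are the finite ordinals, and an arrow $n\to m$ is
a preorder on the disjoint union $n+m$. The identity on $n$ is the
equivalence relation that joins the two copies of each point. For
$P\colon n\to m$ and $Q\colon m\to k$, let $T$ be the transitive
closure of $P\cup Q$ on $n+m+k$. Then $Q\circ P$ is the restriction of
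$T$ to $n+k$.

A \emph{prop} is a strict symmetric monoidal category whose objects
are the finite ordinals, with $n\ot m=n+m$. A \emph{morphism of props}
is a strict symmetric monoidal functor that is the identity on
objects. We write $\id$ for $\id_1$, and $\tau\colon 2\to 2$ for the
symmetry. An arrow $n\to m$ is said to have $n$ input \emph{lines} and
$m$ output lines.

Let \B\ be the prop whose arrows $n\to m$ are the relations between
$\{0,1\}^n$ and $\{0,1\}^m$, composed as usual, with the cartesian
product for $\ot$. We identify such an arrow with a set of maps
$n+m\to\{0,1\}$. For a preorder $P$ on $n+m$, let $VP\colon n\to m$ be
the set of those maps that are monotone for $P$.

\prop{Representation Lemma}{The map $V$ is one-one, and preserves
identities and composition.}

\pf For each point $i$, the characteristic function of
$\{j\mid(i,j)\in P\}$ is in $VP$. Hence $(i,j)\in P$ iff
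$a(i)\leq a(j)$ for all $a\in VP$, and $V$ is one-one. It clearly
preserves identities.

A map on $n+m+k$ is monotone for $T$ iff it is monotone for both $P$
and $Q$. So $VQ\circ VP$ consists of the restrictions to $n+k$ of the
maps monotone for $T$. These restrictions are in $V(Q\circ P)$.
Conversely, every $a\in V(Q\circ P)$ is such a restriction: give the
value $1$ to exactly those points that lie $T$-above a point where $a$
is $1$.\qed

So \Spl\ is a category, and $V$ is an isomorphism of \Spl\ with a
subcategory of \B.

\section{The categories \PF\ and \PFH}

A \emph{commutative Frobenius algebra} in a prop consists of a
commutative monoid $\nabla\colon 2\to 1$, $\un\colon 0\to 1$ and a
cocommutative comonoid $\Delta\colon 1\to 2$, $\cu\colon 1\to 0$ such
that
\[
(\id\ot\nabla)\circ(\Delta\ot\id)=\Delta\circ\nabla
=(\nabla\ot\id)\circ(\id\ot\Delta).
\]
We put $e=\cu\circ\nabla$ and $c=\Delta\circ\un$. Given moreover an
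arrow $\dn\colon 1\to 1$, we put
\begin{gather*}
\up=(\id\ot e)\circ(\id\ot\dn\ot\id)\circ(c\ot\id),\\
\nabla^\dn=\nabla\circ(\dn\ot\dn),\qquad
\Delta^\dn=(\dn\ot\dn)\circ\Delta.
\end{gather*}
The category \PF\ is the prop freely generated by a commutative
Frobenius algebra and an arrow $\dn$, subject to the
\emph{separability equation} $\nabla\circ\Delta=\id$ and to the
following equations:
\[
\begin{array}{ll@{\qquad}ll}
(1{\cdot}1)&\dn\circ\dn=\dn, &
(0{\cdot}0)&\cu\circ\un=\id_0,\\[.7ex]
(\mathit{bsep})&\nabla^\dn\circ\Delta^\dn=\dn, &
(2{\cdot}0)&\cu\circ\nabla^\dn=\cu\ot\cu,\\[.7ex]
(\mathit{ud})&\nabla\circ(\up\ot\dn)\circ\Delta=\id, &
(0{\cdot}2)&\Delta^\dn\circ\un=\un\ot\un,\\[.7ex]
(2{\cdot}2)&\multicolumn{3}{l}{\Delta^\dn\circ\nabla^\dn=
(\nabla^\dn\ot\nabla^\dn)\circ(\id\ot\tau\ot\id)\circ
(\Delta^\dn\ot\Delta^\dn).}
\end{array}
\]

Section~3 of \cite{DP13} gives this definition in terms of an
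endofunctor $M$, and the difference is only in notation. The object
$M^n0$ is our $n$, and $M^n\theta_{M^m}$ is our
$\id_n\ot\theta\ot\id_m$. The naturality of the generators $\theta$ is
the interchange law for $\ot$ and $\circ$. The equations assumed there
for $\tau$, besides commutativity, say that $\tau$ is an involution,
satisfies the Yang--Baxter equation and slides past each generator.
This is the usual presentation of the symmetry of a prop.

For the second category we number lines from $0$. For
$f\colon 2\to 2$ and $i\neq j$, let $f_{ij}\colon n\to n$ be $f$
applied to the lines $i$ and $j$, in that order. It is the conjugate
of $f\ot\id_{n-2}$ by any permutation that puts the first two lines in
these positions. For $f\colon n+1\to n+1$, let $C_if\colon n\to n$ be
$f$ with the line $i$ closed by $\un$ at the input and by $\cu$ at the
output.

The category \PFH\ is the prop freely generated by
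$\un\colon 0\to 1$, $\cu\colon 1\to 0$ and $\Hh\colon 2\to 2$, subject
to the following equations, where $E=\Hh_{01}\circ\Hh_{10}$:
\[
\begin{array}{ll}
(\Hh 1)&\Hh\circ\Hh=\Hh,\\[.7ex]
(\Hh 2)&\Hh_{01}\text{ commutes with }\Hh_{10},\ \Hh_{12}\text{ and }\Hh_{02},
\text{ and }\Hh_{02}\text{ commutes with }\Hh_{12},\\[.7ex]
(\Hh 3)&E\circ\tau=E,\qquad C_0E=\id,\\[.7ex]
(\Hh 4)&\cu\circ\un=\id_0,\qquad C_2(\Hh_{02}\circ\Hh_{12})=\id_2,\qquad
C_0(\Hh_{01}\circ\Hh_{02})=\id_2,\\[.7ex]
&C_2(\Hh_{02}\circ\Hh_{12}\circ\Hh_{23}\circ\Hh_{24})=
\Hh_{02}\circ\Hh_{03}\circ\Hh_{12}\circ\Hh_{13}.
\end{array}
\]
These are the axioms of Section~5 of \cite{DP13}, with the occurrences
of $\tau$ moved to one end and cancelled. In the names used there,
(H1) is (H~\emph{idemp}); (H2) and (H3) together are (H~\emph{com}),
(HH), (HH~\emph{out}), (HH~\emph{in}) and (H~\emph{bond}); and (H4)
lists $(0{\cdot}0)$, $(\Hh\;2{\cdot}0)$, $(\Hh\;0{\cdot}2)$ and
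$(\Hh\;2{\cdot}2)$. The other axioms in that section say that \PFH\ is
a prop.

\section{Predicates and formulae}

In this section and the next, \C\ is any prop with a commutative
Frobenius algebra. Separability is not assumed.

A \emph{copying arrow} is an arrow built from identities, $\tau$,
$\Delta$ and $\cu$. Each of its outputs comes from exactly one input,
and it is well known that this assignment determines the arrow.
Indeed, by the naturality of the symmetry, the arrow is a tensor
product of trees, one for each input, followed by a permutation. By
the comonoid laws and cocommutativity, a tree depends only on the
number of its outputs, and absorbs their permutations.

A \emph{context} is a list $X$ of $n$ distinct variables, which name
the lines of $n$. For a word $u$ of length $k$ in these variables, let
$\langle u\rangle\colon n\to k$ be the copying arrow whose $j$-th
output comes from the input named by the $j$-th letter of $u$. A
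\emph{predicate} in the context $X$ is an arrow $n\to 0$. For
$\varphi\colon k\to 0$ we obtain by \emph{substitution} the predicate
\[
\varphi(u)=\varphi\circ\langle u\rangle.
\]
Substitution may permute variables, identify them, or add unused ones.
In the last case we keep the name $\varphi$, and say that $\varphi$
does not contain the added variables. For predicates $\varphi$ and
$\psi$ in the context $X$ we define
\[
\varphi\cdot\psi=(\varphi\ot\psi)\circ\langle XX\rangle,\qquad
\top=\cu\ot\dots\ot\cu,\qquad (x\approx y)=e(xy).
\]
Finally, $\exists y\,\varphi$ is $\varphi$ precomposed with $\un$ on
the line $y$. It is a predicate in the context $X$ with $y$ removed.

\prop{Predicate Lemma}{{\rm (a)} The predicates in a given context
make a commutative monoid with unit $\top$, and substitutions are
homomorphisms.

{\rm (b)} Quantifiers commute with each other, and $\exists y$
commutes with substitutions not involving $y$. If $\varphi$ does not
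contain $y$, then
$\exists y(\varphi\cdot\psi)=\varphi\cdot\exists y\,\psi$.

{\rm (c)} We have $(x\approx y)=(y\approx x)$, and, for $\varphi$ in a
context $Wxy$,
\[
\exists y((x\approx y)\cdot\varphi)=\varphi(Wxx).
\]}

\pf Since a copying arrow is determined by the origins of its outputs,
we have $\varphi(u)\cdot\psi(v)=(\varphi\ot\psi)(uv)$, and successive
substitutions compose as they do for words. This gives (a), where for
commutativity we use the naturality of the symmetry.

The first sentence of (b) is the interchange law. If $\varphi$ is in
the context $X$ and $\psi$ is in the context $Xy$, then
$\varphi\cdot\psi=(\varphi\ot\psi)\circ(\langle XX\rangle\ot\id)$.
Precomposing with $\un$ on the last line gives the rest of (b).

In (c), the first equation follows from the commutativity of $\nabla$.
The Frobenius equations and the counit laws give
\begin{equation}\tag{$*$}
(\id\ot e)\circ(\Delta\ot\id)=\nabla=(e\ot\id)\circ(\id\ot\Delta).
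\end{equation}
Hence $(\id\ot e\ot\id)\circ(\Delta\ot\Delta)
=(\nabla\ot\id)\circ(\id\ot\Delta)=\Delta\circ\nabla$. So
$(x\approx y)\cdot\varphi$ is $\varphi$ precomposed with
$\Delta\circ\nabla$ on the lines $x$ and $y$. Precomposing further
with $\un$ on the line $y$ cancels $\nabla$, and leaves
$\varphi(Wxx)$.\qed

From now on we use (a) and (b) without mention. In particular, an
equation between predicates continues to hold in larger contexts, and
when free variables are identified.

Let $e_m$ be the predicate $(y'_1\approx y_1)\cdots(y'_m\approx y_m)$
in the context $Y'Y$. For $f\colon n\to m$, and disjoint contexts $X$
and $Y$ of lengths $n$ and $m$, the \emph{formula} of $f$ is the
predicate in the context $XY$ given by
\[
f[X;Y]=e_m\circ(f\ot\id_m).
\]

\prop{Translation Lemma}{The map $f\mapsto f[X;Y]$ is a bijection from
the arrows $n\to m$ to the predicates in the context $XY$. We have
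\begin{align*}
(g\circ f)[X;Z]&=\exists Y(f[X;Y]\cdot g[Y;Z]),\\
(f\ot g)[XX';YY']&=f[X;Y]\cdot g[X';Y'],
\end{align*}
and
\begin{align*}
\id[x;y]&=(x\approx y), &
\tau[xx';yy']&=(x\approx y')\cdot(x'\approx y),\\
\un[\,;y]&=\top, &
\nabla[xx';y]&=(x\approx x')\cdot(x\approx y),\\
\cu[x;\,]&=\top, &
\Delta[x;yy']&=(x\approx y)\cdot(x\approx y').
\end{align*}}

\pf By $(*)$ and the unit laws,
$(\id\ot e)\circ(c\ot\id)=\id=(e\ot\id)\circ(\id\ot c)$. So the object
$1$ is dual to itself with counit $e$. Then $m$ is dual to itself with
counit $e_m$, and our map is the usual bijection given by this
duality.

By (c), we have $\exists Y(e_m(Y'Y)\cdot g[Y;Z])=g[Y';Z]$. Precompose
both sides with $f$ on the lines $Y'$. On the left these lines enter
only $e_m$, so we get $\exists Y(f[X;Y]\cdot g[Y;Z])$. On the right we
get $(g\circ f)[X;Z]$. The equation for $\ot$ holds because, up to the
order of the inputs, $e_{m+m'}$ is $e_m\ot e_{m'}$.

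The formulae of the copying arrows $\id$, $\tau$, $\Delta$ and $\cu$
are substitution instances of $e_m$. The formula of $\un$ comes from
the unit law. That of $\nabla$ is
$e\circ(\id\ot e\ot\id)\circ(\Delta\ot\id_2)$ by $(*)$, and this is
the product displayed.\qed

\section{Normal form}

Given an arrow $\ell\colon 2\to 0$ of \C, write $(x\leq y)$ for
$\ell(xy)$. For finite sets of variables $A$ and $B$, let $(A\leq B)$
be the product of all the $(a\leq b)$ with $a\in A$ and $b\in B$. We
omit braces around a single variable. We call $\ell$ an \emph{order
predicate} when it satisfies the \emph{order equations}
\[
\begin{array}{ll}
(\mathrm O1)&(x\leq y)\cdot(x\leq y)=(x\leq y),\\[.7ex]
(\mathrm O2)&(x\leq y)\cdot(y\leq x)=(x\approx y),\\[.7ex]
(\mathrm O3)&\exists z((A\leq z)\cdot(z\leq B))=(A\leq B),
\end{array}
\]
where in (O3) the sets $A$, $B$ and $\{z\}$ are disjoint, and each of
$A$ and $B$ has either no element or two. In the rest of this section
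$\ell$ is an order predicate.

\prop{Elimination Lemma}{The equation {\rm (O3)} holds for all finite
sets $A$ and $B$ not containing $z$, whether disjoint or not.}

\pf We use induction on $|A|+|B|$. If $|A|,|B|\leq 2$, we identify
variables in (O3) as needed, and delete repeated factors by (O1).

Suppose $|A|\geq 3$. Split $A$ into a set $A'$ with two elements and
the remainder $A''$, and take a new variable $w$. By the case just
treated, $(A'\leq z)=\exists w((A'\leq w)\cdot(w\leq z))$. So
\begin{align*}
\exists z((A\leq z)\cdot(z\leq B))
&=\exists w\bigl((A'\leq w)\cdot
\exists z((A''\cup\{w\}\leq z)\cdot(z\leq B))\bigr)\\
&=(A''\leq B)\cdot\exists w((A'\leq w)\cdot(w\leq B))\\
&=(A''\leq B)\cdot(A'\leq B)=(A\leq B),
\end{align*}
by the induction hypothesis, first for $A''\cup\{w\}$ and $B$, and
then for $A'$ and $B$. If $|B|\geq 3$, we argue in the same way with
all inequalities reversed.\qed

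\prop{Closure Lemma}{We have $(x\leq x)=\top$ and
\[
(x\leq y)\cdot(y\leq z)=(x\leq y)\cdot(y\leq z)\cdot(x\leq z).
\]}

\pf By the Elimination Lemma, (O2) and (c),
\[
(x\leq x)=\exists w((x\leq w)\cdot(w\leq x))=\exists w(x\approx w)=\top.
\]
By the same three facts in the reverse order,
\begin{align*}
(x\leq y)\cdot(y\leq z)
&=\exists w((y\approx w)\cdot(x\leq w)\cdot(w\leq z))\\
&=\exists w((\{x,y\}\leq w)\cdot(w\leq\{y,z\}))
=(\{x,y\}\leq\{y,z\}).
\end{align*}
The last product is the one required, with the extra factor
$(y\leq y)=\top$.\qed

For a binary relation $R$ on the variables of a context, let $[R]$ be
the product of all the $(a\leq b)$ with $(a,b)\in R$.

\prop{Normal Form Lemma}{Suppose \C\ is generated as a prop by its
Frobenius algebra and $\ell$. Then for every arrow $f$ there is a
preorder $P$ on $XY$ such that $f[X;Y]=[P]$.}

\pf Consider the predicates of the form $[R]$. They include $\top$,
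$(x\leq y)$ and, by (O2), $(x\approx y)$. They are closed under
products and substitution, by (O1). They are also closed under
$\exists z$. To see this, drop the factor $(z\leq z)=\top$ if it is
present, and write $[R]$ as $[R']\cdot(A\leq z)\cdot(z\leq B)$, with
$z$ absent from $R'$, $A$ and $B$. Then
$\exists z[R]=[R']\cdot(A\leq B)$ by the Elimination Lemma.

The formula of $\ell$ is $(x\leq y)$. So the Translation Lemma shows,
by induction on a term for $f$, that $f[X;Y]=[R]$ for some $R$. By the
Closure Lemma, $[R]=[P]$ for the reflexive and transitive closure $P$
of $R$.\qed

\section{Derivation of the order equations}

We now find an order predicate in each of the two syntactical
categories. For \PF\ it is enough to write down the formulae of the
axioms.

\prop{Lemma 1}{In a prop with a commutative Frobenius algebra and an
arrow $\dn\colon 1\to 1$, let $\ell=e\circ(\dn\ot\id)$. The seven
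labelled equations of \PF\ hold iff $\ell$ is an order predicate.
Moreover, $\dn=(\ell\ot\id)\circ(\id\ot c)$.}

\pf The last equation follows from $(e\ot\id)\circ(\id\ot c)=\id$. We
have $\dn[x;y]=(x\leq y)$ by definition. The Translation Lemma and (c)
give $c[\,;yy']=(y\approx y')$, and then $\up[x;y]=(y\leq x)$ and
\[
\nabla^\dn[xx';y]=(\{x,x'\}\leq y),\qquad
\Delta^\dn[x;yy']=(x\leq\{y,y'\}).
\]
Write $(x\leq^2y)$ for $\exists w((x\leq w)\cdot(w\leq y))$. By the
same two facts, the seven equations are equivalent respectively to the
following:
\[
\begin{array}{ll}
(1{\cdot}1)&(x\leq^2y)=(x\leq y),\\[.7ex]
(\mathit{bsep})&(x\leq^2y)\cdot(x\leq^2y)=(x\leq y),\\[.7ex]
(\mathit{ud})&(y\leq x)\cdot(x\leq y)=(x\approx y),\\[.7ex]
(0{\cdot}0)&\exists z\,\top=\top,\\[.7ex]
(2{\cdot}0)&\exists z(\{x,x'\}\leq z)=\top,\\[.7ex]
(0{\cdot}2)&\exists z(z\leq\{y,y'\})=\top,\\[.7ex]
(2{\cdot}2)&\exists z((\{x,x'\}\leq z)\cdot(z\leq\{y,y'\}))\\[.3ex]
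&\qquad=(x\leq^2y)\cdot(x\leq^2y')\cdot(x'\leq^2y)\cdot(x'\leq^2y').
\end{array}
\]
Given the first of these, the other six are (O1), (O2) and the four
cases of (O3). The first holds for every order predicate, by the
Elimination Lemma.\qed

In \PFH\ we must first produce the Frobenius algebra.

\prop{Lemma 2}{In \PFH\ the arrows $\nabla=(\cu\ot\id)\circ E$ and
$\Delta=E\circ(\un\ot\id)$ make with $\un$ and $\cu$ a commutative
Frobenius algebra, and $\ell=(\cu\ot\cu)\circ\Hh$ is an order
predicate. These arrows generate \PFH.}

\pf Any two arrows $\Hh_{ij}$ and $\Hh_{kl}$ commute. If they share no
line, this is the interchange law, and the other nontrivial cases are
conjugate to those in (H2). In particular, $\tau\circ E\circ\tau=E$,
and so by (H3) the arrow $E$ absorbs $\tau$ on both sides. Hence
$\nabla$ and $\Delta$ are commutative, and are also equal to
$(\id\ot\cu)\circ E$ and $E\circ(\id\ot\un)$ respectively. The unit
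and counit laws are then the equation $C_0E=\id$.

The arrow $K=E_{01}\circ E_{12}=E_{12}\circ E_{01}$ absorbs
$\tau_{01}$ and $\tau_{12}$, and hence all permutations of three
lines, on both sides. By the interchange law,
\begin{gather*}
\nabla\circ(\nabla\ot\id)=(\cu\ot\cu\ot\id)\circ K,\qquad
\nabla\circ(\id\ot\nabla)=(\id\ot\cu\ot\cu)\circ K,\\
(\nabla\ot\id)\circ(\id\ot\Delta)=
(\cu\ot\id_2)\circ K\circ(\id_2\ot\un)=\Delta\circ\nabla,\\
(\id\ot\nabla)\circ(\Delta\ot\id)=
(\id_2\ot\cu)\circ K\circ(\un\ot\id_2).
\end{gather*}
Since $K$ absorbs permutations, it does not matter which of its lines
are closed. This gives associativity and the Frobenius equations, and
coassociativity is dual.

In the context $xy$ we have
$\langle xyxy\rangle=E_{02}\circ E_{13}\circ(\id_2\ot\un\ot\un)$.
Since $\Hh_{01}$ commutes with $E_{02}$ and $E_{13}$, we get
$\langle xyxy\rangle\circ\Hh=(\Hh\ot\id_2)\circ\langle xyxy\rangle$.
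Composing with $\cu\ot\cu\ot\id_2$ yields
\[
\Hh=(\ell\ot\id_2)\circ\langle xyxy\rangle.
\]
So the listed arrows generate \PFH, and
$\varphi\circ\Hh_{ij}=(x_i\leq x_j)\cdot\varphi$ for every predicate
$\varphi$ in a context $x_0\dots x_{n-1}$. By definition we have also
$\top\circ E=e$ and $\top\circ C_if=\exists x_i(\top\circ f)$. Hence,
when composed with $\top$, the equation (H1) becomes (O1), the
definition of $E$ becomes (O2), and (H4) becomes (O3).\qed

\section{The isomorphism of \PF, \PFH\ and \Spl}

The prop \B\ has a separable commutative Frobenius algebra, in which
$\nabla$ and $\Delta$ say that their three values are equal, while
$\un$ and $\cu$ hold for both values. A predicate of \B\ is a set of
valuations of its variables in $\{0,1\}$. Product is intersection,
$\exists$ is projection and $\approx$ is equality. So the formula of
an arrow is that arrow itself, seen as a set of valuations. The usual
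order of $\{0,1\}$ is an order predicate: as a witness for $z$ in (O3)
take the greatest value on $A$, or $0$ if $A$ is empty. For this
predicate and a preorder $P$ we have $[P]=VP$.

\prop{Proposition}{Let \C\ be a prop generated by a commutative
Frobenius algebra and an order predicate. Let $F\colon\C\to\B$ be a
morphism of props that sends these to the algebra and the order
predicate just described. Then $V^{-1}F$ is an isomorphism from \C\ to
SplPre.}

\pf The morphism $F$ preserves all the constructions of Section~4, and
it preserves $\leq$. So $f[X;Y]=[P]$ implies $Ff=VP$.

By the Normal Form Lemma, every arrow $f$ has such a preorder $P$.
Hence $F$ takes its values in the image of $V$, and $V^{-1}F$ is a
functor, by the Representation Lemma. It sends $f$ to $P$. It is
one-one on arrows, because $P$ determines the formula of $f$, which
determines $f$ by the Translation Lemma. It is onto, because by the
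same lemma every $[P]$ is the formula of an arrow.\qed

It remains to supply $F$ for our two categories. For \PF, interpret
$\dn$ in \B\ as the usual order of $\{0,1\}$. The equations of \PF\
then hold in \B\ by Lemma~1, and so we have $F$. By Lemma~1 again,
\PF\ is generated by its Frobenius algebra and an order predicate.

For \PFH, interpret $\Hh$ as the identity restricted to the pairs
$(a,b)$ with $a\leq b$. Restrictions of an identity are idempotent and
commute with each other, which gives (H1) and (H2). The arrow $E$
becomes the identity restricted to the pairs $(a,a)$, which gives
(H3). On restrictions of an identity $C_i$ acts as projection, and so
(H4) amounts to (O3) for $\{0,1\}$. The resulting morphism $F$ sends
the arrows $\nabla$, $\Delta$ and $\ell$ of Lemma~2 to those of \B.

The Proposition therefore applies to both categories, and we obtain
the result of Do\v sen and Petri\'c.

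\prop{Theorem}{The categories \PF, \PFH\ and SplPre are isomorphic.}

The isomorphisms with \Spl\ are the identity on objects. They send
$\nabla$, $\Delta$, $\un$ and $\cu$ to the split equivalences with a
single class, $\dn$ to the inequality from its source point to its
target point, and $\Hh$ to the identity on two lines with an added
inequality from the first line to the second. So they are the
interpretations considered in \cite{DP13}.

The argument never used the separability equation. Hence $F$ remains
faithful when this equation is left out of the definition of \PF.
Since the equation holds in \B, we have also the following.

\prop{Corollary}{The equation $\nabla\circ\Delta=\id$ is derivable
from the other axioms of \PF.}

\begin{thebibliography}{99}

\bibitem{BDS21} {\sc F. Bonchi, A. Di Giorgio} and {\sc P. Soboci\'nski},
\emph{Diagrammatic polyhedral algebra}, 2021, arXiv:2105.10946.

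\bibitem{BSS18} {\sc F. Bonchi, J. Seeber} and {\sc P. Soboci\'nski},
\emph{Graphical conjunctive queries}, 2018, arXiv:1804.07626.

\bibitem{CW87} {\sc A. Carboni} and {\sc R.F.C. Walters},
\emph{Cartesian bicategories I}, Journal of Pure and Applied Algebra
49 (1987), pp.\ 11--32.

\bibitem{CF17} {\sc B. Coya} and {\sc B. Fong}, \emph{Corelations are
the prop for extraspecial commutative Frobenius monoids}, 2016,
arXiv:1601.02307.

\bibitem{DP03} {\sc K. Do\v sen} and {\sc Z. Petri\'c}, \emph{A
Brauerian representation of split preorders}, Mathematical Logic
Quarterly 49 (2003), pp.\ 579--586, arXiv:math/0211277.

\bibitem{DP13} {\sc K. Do\v sen} and {\sc Z. Petri\'c}, \emph{Syntax
for split preorders}, Annals of Pure and Applied Logic 164 (2013),
pp.\ 443--481, arXiv:0902.0742.

\bibitem{FS19} {\sc B. Fong} and {\sc D.I. Spivak}, \emph{Hypergraph
categories}, Journal of Pure and Applied Algebra 223 (2019),
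pp.\ 4746--4777.

\bibitem{ML98} {\sc S. Mac Lane}, \emph{Categories for the Working
Mathematician}, second edition, Springer, 1998.

\bibitem{M11} {\sc S. Mimram}, \emph{The structure of first-order
causality (extended version)}, 2011, arXiv:1101.4813.

\bibitem{RSW05} {\sc R. Rosebrugh, N. Sabadini} and {\sc R.F.C.
Walters}, \emph{Generic commutative separable algebras and cospans of
graphs}, Theory and Applications of Categories 15 (2005),
pp.\ 164--177.

\end{thebibliography}

\end{document}
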